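\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{conjecture}[theorem]{Conjecture}

\def\H{{\mathcal H}}
\def\O{{\mathcal O}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\one{{\mathbf 1}}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Soc}{Soc}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}

\begin{document}
\title[A short proof of Uno's conjecture]
{A short proof of Uno's conjecture for Hecke algebras of classical type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Ariki's theorem that Uno's conjecture holds in
classical type. It uses neither Specht modules nor Fock spaces. We also show
that characteristic two must be excluded in types $B$ and $D$.
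\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field and $l\ge 0$ is its characteristic. Algebras over
$K$ and their modules are finite dimensional. An algebra has
{\sf finite representation type} when its indecomposable modules fall into
finitely many isomorphism classes. For a group algebra in characteristic $l>0$,
this means that the Sylow $l$--subgroups are cyclic \cite{Hig}, and then any two
subgroups of order $l$ are conjugate. A $q$--analogue of this last property
will be our main tool.

Fix a finite Weyl group $(W,S)$ and $q\in K\setminus\{0,1\}$. Write
$\H=\H_q(W)$ for the Hecke algebra, with basis $T_w$ $(w\in W)$ and quadratic
relations $(T_s-q)(T_s+1)=0$. The {\sf Poincar\'e polynomial} is
\begin{equation}
\label{degrees}
P_W(x)=\sum_{w\in W}x^{\ell(w)}=\prod_i\frac{x^{d_i}-1}{x-1},
\end{equation}
where the $d_i$ are the degrees of $W$. Uno \cite{U} proposed the following.

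\begin{conjecture}
The element $q$ is a simple root of $P_W(x)\in K[x]$ exactly when $\H$ is
non--semisimple and has finite representation type.
\end{conjecture}

Uno treated type $A$ and the dihedral groups. Ariki and Mathas \cite{AM}
treated type $B$, using the Morita equivalence of \cite{DJ}, the classification
of simple modules by Kleshchev bipartitions, canonical bases and the Jantzen sum
formula. From these results Ariki \cite{A1} deduced the conjecture for
{\sf classical type}, that is, for products of groups of types $A$, $B$ and
$D$; see also \cite{A2}. A second route, which works block by block, goes
through quiver Hecke algebras and the derived equivalences of Chuang and
Rouquier \cite{A3}. For the exceptional types see Miyachi \cite{M}.

We shall prove Ariki's theorem without using any of these results.

\begin{theorem}{\bf (Main Theorem)}
\label{main}
Let $W$ be of classical type. If $W$ has a component of type $B_n$ $(n\ge2)$ or
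$D_n$ $(n\ge4)$, assume that $l\ne2$. Let $m$ be the multiplicity of $q$ as a
root of $P_W(x)\in K[x]$.
\begin{itemize}
\item[(1)] If $m=0$ then $\H$ is semisimple.
\item[(2)] If $m=1$ then $\H$ has finite representation type and is not
semisimple.
\item[(3)] If $m\ge2$ then $\H$ has infinite representation type.
\end{itemize}
In particular, Uno's conjecture holds for $\H$.
\end{theorem}

We do not require $K$ to be a splitting field. On the other hand, \cite{A1}
states the theorem with no condition on $l$, and in that form it is false: the
Appendix gives counterexamples of types $B_2$ and $D_4$ with $l=2$. (In type
$D$ this characteristic is already excluded in \cite{A2} and \cite{A3}.)

The proof rests on two general statements. The first is that finite
representation type forces the minimal parabolic subgroups $W_J$ with
$P_{W_J}(q)=0$ to be conjugate (Proposition~\ref{pair}). So (3) follows by
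writing down two such subgroups, which replaces the computations of projective
modules in \cite{AM} and \cite{A1}. The second is that a symmetric order whose
Schur elements have valuation at most one, and whose reduction has a small
centre, reduces to a product of matrix algebras and Brauer tree algebras
(Proposition~\ref{order}). This gives (1) and (2) for all types at once.

That blocks of defect one of Hecke algebras have Brauer trees is due to Geck
\cite{G}; see also \cite[\S3.3]{GJ}. We give a direct proof of what we need.
The duality used in it is Jacobinski's conductor formula \cite{Jac}, and the
description of blocks by glued hereditary orders is known from the work of
Plesken \cite{P} and Roggenkamp \cite{R} on group rings. Apart from textbook
facts, such as the Mackey formula and the existence of almost split sequences,
we quote only Theorems~\ref{tree} and~\ref{generic} below.

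\section{Reduction to pairs of parabolic subgroups}

In this section $l$ is arbitrary. For $J\subset S$ put $\H_J=\H_q(W_J)$. This is
a symmetric algebra, and $\H$ is free over it on either side. Let $\one_J$ be
the one dimensional $\H_J$--module on which each $T_s$ acts by $q$. We call $J$
{\sf singular} if $P_{W_J}(q)=0$, and {\sf minimal singular} if, in addition,
no proper subset of $J$ is singular.

\begin{lemma}
\label{index}
The module $\one_J$ is projective if and only if $J$ is not singular.
\end{lemma}
\begin{proof}
Comparing coefficients, we see that the elements $y\in\H_J$ with $T_sy=qy$ for
all $s\in J$ are the multiples of $\sum_{w\in W_J}T_w$. The surjection
$\H_J\to\one_J$, $T_w\mapsto q^{\ell(w)}$, sends this sum to $P_{W_J}(q)$. Hence
it splits if and only if $P_{W_J}(q)\ne0$.
\end{proof}

Call a homomorphism {\sf stably nonzero} if it does not factor through a
projective module. The next lemma is an elementary counterpart of the fact that
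support varieties are constant on stable Auslander--Reiten components
\cite{SS}. Its proof follows Auslander's method for the first Brauer--Thrall
conjecture \cite[VI.1]{ARS}.

\begin{lemma}
\label{AR}
Assume that $\H$ has finite representation type, and let $I\subset S$. Let
$f:M\to N$ be a stably nonzero homomorphism of $\H$--modules with $N$
indecomposable. If $M$ is projective over $\H_I$ then so is $N$.
\end{lemma}
\begin{proof}
Let $\mathcal C$ be the class of $\H$--modules which are projective over $\H_I$.
It contains the projective $\H$--modules, and it is closed under direct summands
and extensions. It is also closed under the cosyzygy $\Omega^{-1}$, because the
embedding of a module of $\mathcal C$ in its injective hull splits over the
self--injective algebra $\H_I$. As $\H$ is symmetric, the almost split sequence
starting at a non--projective indecomposable module $Y$ has the form
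\begin{equation*}
0\longrightarrow Y\longrightarrow E(Y)\longrightarrow\Omega^{-2}Y
\longrightarrow0;
\end{equation*}
see \cite[IV.3, V.1]{ARS}. So $Y\in\mathcal C$ implies $E(Y)\in\mathcal C$.

Suppose that $N\notin\mathcal C$. We construct, for every $k\ge0$, a stably
nonzero composite
\begin{equation*}
M_0\xrightarrow{g_1}M_1\xrightarrow{g_2}\cdots\xrightarrow{g_k}M_k
\xrightarrow{f_k}N
\end{equation*}
in which the $M_i\in\mathcal C$ are indecomposable and no $g_i$ is an
isomorphism. For $k=0$, restrict $f$ to a suitable summand of $M$. Given the
composite for $k$, the module $M_k$ is not projective, and $f_k$ is not a split
monomorphism since $M_k\not\simeq N$. Hence $f_k$ factors through
$M_k\to E(M_k)$. This writes $f_k$ as a sum of maps passing through the
indecomposable summands of $E(M_k)$, and one of these terms stays stably
nonzero when composed with $g_k\cdots g_1$. We take it as $f_{k+1}g_{k+1}$.

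Now let $U$ be the direct sum of all indecomposable $\H$--modules, one from each
isomorphism class. The $g_i$ define elements of the nilpotent ideal
$\Rad\End_{\H}(U)$. So $g_k\cdots g_1=0$ for large $k$, a contradiction.
\end{proof}

\begin{proposition}
\label{pair}
Let $I$ and $J$ be minimal singular subsets of $S$. If $W_I$ and $W_J$ are not
conjugate in $W_{I\cup J}$, then $\H$ has infinite representation type.
\end{proposition}
\begin{proof}
The $T_w$ with $w\notin W_{I\cup J}$ span a bimodule complement to
$\H_{I\cup J}$ in $\H$. Thus every indecomposable $\H_{I\cup J}$--module is a
summand of the restriction of an indecomposable $\H$--module, and finite
representation type passes from $\H$ to $\H_{I\cup J}$. So we may assume that
$S=I\cup J$.

Put $M=\Ind_J^S\one_J$. The Mackey formula \cite[\S9.1]{GP} reads
\begin{equation*}
\Res_I M\simeq\bigoplus_d\Ind_{I_d}^I\one_{I_d},\qquad I_d=I\cap dJd^{-1},
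\end{equation*}
where $d$ runs over the shortest representatives of $W_I\backslash W/W_J$. If
$I_d$ were singular, then so would be $d^{-1}I_dd\subset J$, which has the same
Coxeter type. Minimality would give $I=I_d=dJd^{-1}$, and this is excluded.
Hence $M$ is projective over $\H_I$ by Lemma~\ref{index}.

The natural map $M\to\one_S$ is stably nonzero. Indeed, its composite with the
$\H_J$--linear inclusion $\one_J\to M$ is the identity of $\one_J$, and $\one_J$
is not projective. If $\H$ had finite representation type, then
$\Res_I\one_S=\one_I$ would be projective by Lemma~\ref{AR}. But $I$ is
singular.
\end{proof}

\section{Reduction to Brauer tree algebras}

Consider a finite tree with at least one edge, together with a cyclic order on
the edges at each vertex. A symmetric algebra is a {\sf Brauer tree algebra}
for this tree, without exceptional vertex, if its simple modules are labelled
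by the edges in the following way \cite[\S17]{Al}. For the projective cover $P$
of an edge $D$, the module $\Rad P/\Soc P$ is the direct sum of two uniserial
modules, possibly zero, one for each end of $D$. The composition factors of
each, read from the top, are the other edges at that end, in the cyclic order
starting after $D$.

\begin{theorem}{\cite{Jan}\cite{GR}}
\label{tree}
A Brauer tree algebra over an algebraically closed field has finite
representation type.
\end{theorem}

Let $\O$ be a principal ideal domain with field of fractions $F$. Let $\Lambda$
be an $\O$--algebra, free of finite rank, with a symmetrizing form $\tau$.
Assume that
\begin{equation}
\label{split}
F\Lambda=\prod_{\chi\in X}\End_F(V_\chi),\qquad
\tau=\sum_{\chi\in X}\frac{1}{c_\chi}\,\chi,
\end{equation}
where $\chi$ is the trace on $V_\chi$ and the {\sf Schur elements} $c_\chi$ are
nonzero elements of $\O$. For a full lattice $Y\subset F\Lambda$, write
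$Y^\#=\{a\in F\Lambda\mid\tau(aY)\subset\O\}$. Thus $\Lambda^\#=\Lambda$. For
each $\chi$, choose a $\Lambda$--stable full lattice $L_\chi\subset V_\chi$.

\begin{lemma}
\label{unit}
If $c_\chi$ is a unit then $\End_\O(L_\chi)$ is a direct factor of $\Lambda$.
\end{lemma}
\begin{proof}
For $a\in\End_\O(L_\chi)$ and $b\in\Lambda$ we have
$\tau(ab)=\chi(ab)/c_\chi\in\O$. So $\End_\O(L_\chi)\subset\Lambda^\#=\Lambda$.
Conversely, the $\chi$--component of any element of $\Lambda$ lies in
$\End_\O(L_\chi)$.
\end{proof}

\begin{proposition}
\label{order}
Let $\O$ be a complete discrete valuation ring with prime element $t$ and
algebraically closed residue field $K$, and put $A=\Lambda/t\Lambda$. Assume
that no $c_\chi$ is divisible by $t^2$, and that the centre of $A$ satisfies
$\dim_KZ(A)\le|X|$. Then $A$ has finite representation type, and it is
semisimple if and only if every $c_\chi$ is a unit.
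\end{proposition}
\begin{proof}
By Lemma~\ref{unit}, each $\chi$ for which $c_\chi$ is a unit contributes a
matrix algebra to $A$. Removing it lowers both $\dim_KZ(A)$ and $|X|$ by one.
So we may assume that every $c_\chi$ has valuation one. We show that $A$ is then
a product of Brauer tree algebras.

\smallskip\noindent
{\it Step 1: the graph.}
Refine $L_\chi\supset tL_\chi$ to a composition series, of length $r_\chi$ say.
Extend it to a decreasing chain of $\Lambda$--lattices $L_\chi^i$ $(i\in\Z)$ with
$L_\chi^0=L_\chi$ and $L_\chi^{i+r_\chi}=tL_\chi^i$. The quotients
$D_\chi^i=L_\chi^i/L_\chi^{i+1}$ are simple $A$--modules. Define
\begin{align*}
\Gamma&=\{a\in F\Lambda\mid aL_\chi^i\subset L_\chi^i
\text{ for all }\chi,i\},\\
R&=\{a\in F\Lambda\mid aL_\chi^i\subset L_\chi^{i+1}
\text{ for all }\chi,i\}.
\end{align*}
Both are the products of their $\chi$--components. In a basis adapted to the
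chain, the $\chi$--component of $\Gamma$ consists of the matrices over $\O$
which are block triangular modulo $t$. That of $R$ consists of those whose
diagonal blocks also vanish modulo $t$. From this description we read off:
\begin{itemize}
\item[(a)] $\Gamma/R=\prod_\chi\prod_{i\bmod r_\chi}\End_K(D_\chi^i)$, and
$R^k\subset t\Gamma\subset R$ for large $k$;
\item[(b)] $a\in F\Lambda$ lies in $R$ if and only if $\chi(a\Gamma)\subset t\O$
for all $\chi$;
\item[(c)] $\Gamma v=L_\chi^i$ and $Rv=L_\chi^{i+1}$ for any
$v\in L_\chi^i\setminus L_\chi^{i+1}$.
\end{itemize}
For (c), start the chain at $L_\chi^i$ and take $v$ as a basis vector.

Since the $c_\chi$ have valuation one, (b) says that $\Gamma^\#=R$. Dualizing
$\Lambda\subset\Gamma$, we obtain
\begin{equation*}
R\subset\Lambda\subset\Gamma.
\end{equation*}
By (a), the ideal $R/t\Lambda$ of $A$ is nilpotent, and $\Lambda/R$ acts
faithfully on the semisimple module $\bigoplus D_\chi^i$. So
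$R/t\Lambda=\Rad A$, and $\Lambda/R\subset\Gamma/R$ is the product of diagonal
embeddings
\begin{equation*}
\prod_D\End_K(D)\subset\prod_D\End_K(D)^{n_D}.
\end{equation*}
Here $D$ runs over the simple $A$--modules, and $n_D$ counts the pairs
$(\chi,i\bmod r_\chi)$ with $D_\chi^i\simeq D$.

The bilinear form $t\tau(ab)\bmod t$ on $\Gamma/R$ is nondegenerate because
$\Gamma^\#=R$, and $\Lambda/R$ is its own orthogonal complement because
$\Lambda^\#=\Lambda$. Factors belonging to different $D$ are orthogonal. Hence
$\End_K(D)$ is its own orthogonal complement in $\End_K(D)^{n_D}$, which forces
$n_D=2$.

We therefore get a graph $G$ with vertex set $X$ whose edges are the simple
$A$--modules: $D$ joins the two vertices at which it occurs. The index
$i\bmod r_\chi$ gives a cyclic order at $\chi$.

\smallskip\noindent
{\it Step 2: $G$ is a forest.}
For a connected component $C$ of $G$, let $\varepsilon_C\in\Gamma$ be the
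identity element of $\prod_{\chi\in C}\End_F(V_\chi)$. Its image in each
$\End_K(D)^2$ is $(1,1)$ or $(0,0)$, so $\varepsilon_C\in\Lambda$. The
$\varepsilon_C$ give central idempotents of $A$ which are linearly independent
modulo $\Rad A$.

For an edge $D$, choose $\delta_D\in\Gamma$ with image $(1,0)$ in $\End_K(D)^2$
and $0$ in the other factors. Then $[\delta_D,\Lambda]\subset R\subset\Lambda$,
so $t\delta_D\in R$ gives a central element of $A$ lying in $\Rad A$. These
elements are linearly independent, because the $\delta_D$ are so in
$\Gamma/\Lambda$. In particular $A$ is not semisimple, and
\begin{equation*}
\#\{\text{components}\}+\#\{\text{edges}\}\le\dim_KZ(A)\le\#\{\text{vertices}\}.
\end{equation*}
A graph satisfying this inequality has no cycles, loops or multiple edges.

\smallskip\noindent
{\it Step 3: the projective modules.}
Let $D\simeq D_\chi^i\simeq D_\psi^j$ be an edge, with $\chi\ne\psi$. Lift a rank
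one idempotent of $\End_K(D)\subset\Lambda/R$ to an idempotent $f\in\Lambda$.
Then $P=\Lambda f/t\Lambda f$ is the projective cover of $D$. Adding up ranks
along the composition series, we see that $f$ has rank one on $V_\chi$ and
$V_\psi$ and is zero on the other simple $F\Lambda$--modules.

Choose $v\in fL_\chi^i\setminus L_\chi^{i+1}$ and
$w\in fL_\psi^j\setminus L_\psi^{j+1}$. The map $a\mapsto(av,aw)$ identifies
$F\Lambda f$ with $V_\chi\oplus V_\psi$, and by (c) it gives
\begin{equation*}
\Gamma f=L_\chi^i\oplus L_\psi^j,\qquad Rf=L_\chi^{i+1}\oplus L_\psi^{j+1}.
\end{equation*}
The submodule $t\Gamma f/t\Lambda f\simeq\Gamma f/\Lambda f\simeq D$ of $P$ is
simple. It is the socle of $P$, since $A$ is symmetric. Therefore
\begin{equation*}
\Rad P/\Soc P=Rf/t\Gamma f
=L_\chi^{i+1}/L_\chi^{i+r_\chi}\oplus L_\psi^{j+1}/L_\psi^{j+r_\psi}.
\end{equation*}
By (c), $R$ maps each lattice in a chain onto the next one. So both summands are
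uniserial, with the required composition factors. Thus each $\varepsilon_CA$ is
a Brauer tree algebra for $C$, and Theorem~\ref{tree} applies.
\end{proof}

\section{Type $A$, type $B$ and type $D$}

From now on, $W$ and $l$ are as in Theorem~\ref{main}. Let $e\ge2$ be the
multiplicative order of $q$. By \eqref{degrees}, a subset $J$ is singular if and
only if $e$ is finite and divides a degree of $W_J$. The degrees are
\begin{equation*}
A_{n-1}:\ 2,3,\dots,n;\qquad B_n:\ 2,4,\dots,2n;\qquad
D_n:\ 2,4,\dots,2n-2,\ n.
\end{equation*}
We let these groups act on $\mathbb R^n$ in the usual way, with $s_i$
exchanging the coordinates $y_i$ and $y_{i+1}$ for $1\le i<n$. The remaining
generator $s_0$ changes the sign of $y_1$ in type $B$, and sends $(y_1,y_2)$ to
$(-y_2,-y_1)$ in type $D$.

\begin{proposition}
\label{multiple}
If $m\ge2$ then $\H$ has infinite representation type.
\end{proposition}
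\begin{proof}
We find $I$ and $J$ as in Proposition~\ref{pair}. If two irreducible components
of $S$ are singular, choose a minimal singular subset in each. Then $W_I$ and
$W_J$ are distinct normal subgroups of $W_{I\cup J}=W_I\times W_J$, and we are
done. Otherwise $q$ is a multiple root for a single component, and we may take
$W$ to be of type $A_{n-1}$, $B_n$ or $D_n$.

We claim that either $n\ge2e$, or else $e$ is even, $n\ge e$ and the type is $B$
or $D$. If not, the list above shows that at most one degree is divisible by
$e$. (In type $D$ with $e$ odd, the degree $2e$ occurs only when $n>e$, and $e$
divides $n$ only when $n=e$.) That degree is $e$, or possibly $2e$ in types $B$
and $D$. It is nonzero in $K$, so $m\le1$ by \eqref{degrees}. This proves the
claim.

Take $I=\{s_1,\dots,s_{e-1}\}$, and choose $J$ as follows.
\begin{itemize}
\item[(i)] If $n\ge2e$, let $J=\{s_{e+1},\dots,s_{2e-1}\}$. Again
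$W_{I\cup J}=W_I\times W_J$.
\item[(ii)] In type $B$ with $e$ even and $n\ge e$, let
$J=\{s_0,\dots,s_{e/2-1}\}$. The character of $W$ with $s_0\mapsto-1$ and
$s_i\mapsto1$ $(i\ge1)$ is trivial on $W_I$ but not on $W_J$.
\item[(iii)] In type $D$ with $e$ even and $n\ge e$, let
$J=\{s_0\}\cup\{s_2,\dots,s_{e-1}\}$. The group $W_{I\cup J}$ acts on
$\mathbb R^e$ and preserves $y_1\cdots y_e$. The fixed spaces of $W_I$ and $W_J$
are the lines through $(1,1,\dots,1)$ and $(-1,1,\dots,1)$. As $e$ is even,
$y_1\cdots y_e$ is positive on the first line and negative on the second, away
from the origin.
\end{itemize}
So $W_I$ and $W_J$ are never conjugate in $W_{I\cup J}$. Each has type $A_{e-1}$
or $B_{e/2}$. In these types $e$ is a degree, while all degrees of proper
parabolic subgroups are less than $e$. Hence $I$ and $J$ are minimal singular.
\end{proof}

Let $\mathbf H$ be the generic Hecke algebra of $W$, defined over
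$\Z[x,x^{-1}]$ with parameter $x$. It has the symmetrizing form
$\tau(T_w)=\delta_{w,1}$. Let $k(W)$ be the number of conjugacy classes of $W$.
We need three standard facts about $\mathbf H$.

\begin{theorem}{\cite{GP}}
\label{generic}
\begin{itemize}
\item[(1)] The algebra $\Q(x)\mathbf H$ is split semisimple, with $k(W)$
irreducible characters.
\item[(2)] Its Schur elements have the form $c_\chi=f_\chi x^{-a_\chi}g_\chi(x)$.
Here $a_\chi\in\Z$, the polynomial $g_\chi\in\Z[x]$ is a monic divisor of $P_W$,
and $f_\chi$ is a power of $2$. If all components of $W$ have type $A$, then
$f_\chi=1$.
\item[(3)] The $\Z[x,x^{-1}]$--module $\mathbf H/[\mathbf H,\mathbf H]$ is
generated by $k(W)$ elements.
\end{itemize}
\end{theorem}

For (1) see \cite{Ho} and \cite[8.1.7, Chapter 10]{GP}. For (2) see
\cite[9.3.6, \S10.5]{GP} or the summary in \cite[\S2]{GM}, and for (3) see
\cite[\S8.2]{GP}. All three pass to products of Weyl groups by taking tensor
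products. Since $\H$ is symmetric, (3) gives
\begin{equation}
\label{centre}
\dim_KZ(\H)=\dim_K\H/[\H,\H]\le k(W).
\end{equation}

\begin{proposition}
\label{simple}
If $m\le1$ then $\H$ has finite representation type. If $m=0$ then $\H$ is
semisimple.
\end{proposition}
\begin{proof}
Suppose first that $K$ is algebraically closed. Let $\O=K[[t]]$ and $F=K((t))$,
and let $\Lambda$ be obtained from $\mathbf H$ by $x\mapsto q+t$. Then
$\Lambda/t\Lambda=\H$.

As $q+t$ is transcendental over $K$, the kernel of $\Z[x,x^{-1}]\to F$ is
generated by $l$. The localization $\O_0$ at this kernel is a field or a
discrete valuation ring. Every $c_\chi$ is a unit of $\O_0$, by
Theorem~\ref{generic}(2) and our assumption on $l$. So Lemma~\ref{unit} shows
that $\O_0\mathbf H$ is a product of $k(W)$ matrix rings over $\O_0$, with
$\tau=\sum\chi/c_\chi$. Extending scalars to $F$, we obtain \eqref{split} for
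$\Lambda$, with Schur elements $c_\chi(q+t)$. These divide $P_W(q+t)$ in $\O$,
and $P_W(q+t)$ has valuation $m$. In view of \eqref{centre},
Proposition~\ref{order} gives both assertions.

Both descend from the algebraic closure $\overline K$ to an arbitrary field $K$.
This is clear for semisimplicity. Let $M$ and $M'$ be indecomposable
$\H$--modules which acquire a common nonzero summand over $\overline K$. They
already do so over a finite extension $K'$. As $\H$--modules, $K'\otimes M$ and
$K'\otimes M'$ are sums of copies of $M$ and of $M'$, so $M\simeq M'$ by the
Krull--Schmidt theorem. Hence $\H$ has no more indecomposable modules than
$\overline K\otimes\H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $m\ge1$ then $\one_S$ is not projective by Lemma~\ref{index}, so $\H$ is not
semisimple. The rest is Propositions~\ref{multiple} and~\ref{simple}.
\end{proof}

\section{Appendix}

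Here we show that the assumption on $l$ in Theorem~\ref{main} cannot be dropped.

\begin{proposition}
Let $l=2$ and let $W$ be of type $B_2$. For every $q\ne0,1$ we have
$P_W(q)\ne0$, although $\H$ has finite representation type and is not
semisimple.
\end{proposition}
\begin{proof}
We have $P_W(q)=(1+q)^4\ne0$. Put $C_i=T_{s_i}+1$. In any characteristic,
multiplying out gives
\begin{equation*}
C_0C_1C_0C_1=\sum_{w\in W}T_w+2q\,C_0C_1,
\end{equation*}
and the same holds with $0$ and $1$ exchanged. As $l=2$, the idempotents
$a=C_0/(1+q)$ and $b=C_1/(1+q)$, which generate $\H$, satisfy $abab=baba$.

Let $c=ab+ba$. It is nonzero because $\H$ is not commutative. We compute
\begin{equation*}
ca=(1+a)c,\qquad cb=(1+b)c,\qquad c^2=aba+bab,\qquad c^3=0.
\end{equation*}
So $\H c=c\H$ is a nonzero nilpotent ideal. The quotient is generated by two
commuting idempotents, and is therefore a product of copies of $K$. Thus $\H$ is
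basic and $\Rad\H=\H c=c\H\ne0$. Since the radical is cyclic on both sides, at
most one arrow starts and at most one arrow ends at each vertex of the quiver of
$\H$. Hence $\H$ is a Nakayama algebra, and such algebras have finite
representation type \cite[VI.2]{ARS}.
\end{proof}

\begin{remark}
The same failure occurs in type $D_4$. Let $K$ be algebraically closed with
$l=2$, and choose $q$ with $P_W(q)\ne0$. Let $\O$ be the ring of Witt vectors of
$K$, so that $t=2$, and send $x$ to a lift of $q$ which is transcendental over
$\Q$. By Theorem~\ref{generic}, each $c_\chi$ becomes $f_\chi$ times a unit. In
type $D_4$ we have $f_\chi\in\{1,2\}$, and the value $2$ occurs
\cite[\S10.5]{GP}. By \eqref{centre} and Proposition~\ref{order}, $\H$ has finite
representation type and is not semisimple.
\end{remark}

\end{document}
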